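\documentclass[leqno]{amsart}

\usepackage{amssymb, amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{no}[defn]{}
\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{thm}[defn]{Theorem}
\theoremstyle{remark}
\newtheorem{rmk}[defn]{Remark}
\newtheorem*{introconvention}{Conventions}

\newcommand{\A}{\mathbb{A}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\sG}{\mathcal{G}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sL}{\mathcal{L}}
\newcommand{\sM}{\mathcal{M}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sZ}{\mathcal{Z}}
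\newcommand{\fm}{\mathfrak{m}}
\newcommand{\e}{\epsilon}
\newcommand{\Nis}{\mathrm{Nis}}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\adm}{\mathrm{adm}}
\newcommand{\CH}{\mathrm{CH}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\dlog}{dlog}

\begin{document}
\title[Cycles with modulus and relative Milnor $K$-theory]
{A short proof of the R\"ulling--Saito theorem on cycles with modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth variety of dimension $d$ over a field and $D$ an effective divisor with
simple normal crossing support. R\"ulling and Saito constructed a cycle map from the motivic complex
of $(X,D)$ to the relative Milnor $K$-sheaf and proved that it identifies
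$H^{i+r}_{\sM,\Nis}(X|D,\Z(r))$ with $H^i(X_\Nis,\sK^M_{r,X|D,\Nis})$ for $i\ge d$.
We give a short proof of their theorem, including the construction of the map.
It uses no de Rham--Witt complex, no Cartier operator and no projective bundle formula.
It also gives the Zariski version of the isomorphism without the assumption that $D_\red$ is smooth.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Cycles with modulus go back to the additive higher Chow groups of Bloch and Esnault \cite{BE03},
which were developed further by R\"ulling \cite{Rul07} and Park \cite{Par09}.
Binda and Saito \cite{BS19} extended the definition to an arbitrary effective Cartier divisor $D$ on a
scheme $X$ over a field $k$. For smooth $X$ they obtained a complex of sheaves $\Z(r)_{X|D}$.
Its Zariski and Nisnevich hypercohomology groups are denoted by
\[H^i_{\sM}(X|D,\Z(r))\quad\text{and}\quad H^i_{\sM,\Nis}(X|D,\Z(r)).\]

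For $D=0$ this is Bloch's complex, and $\tau_{\ge r}\Z(r)_X$ is isomorphic to the shifted Milnor
$K$-sheaf $\sK^M_{r,X}[-r]$. When $D_\red$ is a simple normal crossing divisor (SNCD),
R\"ulling and Saito \cite{RS18} defined a subsheaf $\sK^M_{r,X|D}\subset\sK^M_{r,X}$
and refined this isomorphism to a cycle map
\begin{equation}\label{intro-phi}
\phi^r_{X|D,\Nis}:\tau_{\ge r}\Z(r)_{X|D,\Nis}\to\sK^M_{r,X|D,\Nis}[-r]\quad\text{in }\sD^b(X_\Nis).
\end{equation}
We construct the same map by a shorter route and prove the following form of their main theorem.

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:intro}
Let $X$ be a smooth $k$-scheme of pure dimension $d$, and let $D$ be an effective divisor
supported on an SNCD.
\begin{enumerate}
\item[(i)] The groups $H^i_{\sM}(X|D,\Z(r))$ and $H^i_{\sM,\Nis}(X|D,\Z(r))$ vanish for $i>d+r$.
\item[(ii)] The cycle map and the change of topology give a commutative square of isomorphisms
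\[\xymatrix{H^{d+r}_{\sM}(X|D,\Z(r))\ar[r]^-{\simeq}\ar[d]_{\phi^{d,r}_{X|D}}^{\simeq} &
 H^{d+r}_{\sM,\Nis}(X|D,\Z(r))\ar[d]^{\phi^{d,r}_{X|D,\Nis}}_{\simeq}\\
 H^d(X_\Zar,\sK^M_{r,X|D})\ar[r]^-{\simeq} & H^d(X_\Nis,\sK^M_{r,X|D,\Nis}).}\]
\end{enumerate}
\end{introthm}

In \cite[Thm 1]{RS18} the three arrows involving the Zariski topology are treated only for smooth
$D_\red$. We have not found the general case in the literature.
\medbreak

Most of the work in \cite{RS18} goes into the existence of \eqref{intro-phi}.
One shows that the Cousin complex of $\sK^M_{r,X|D,\Nis}$ is a resolution, and that the classical
formula for the cycle map defines a morphism of complexes into it.
We keep this plan and replace the proofs of both steps.

The second step is a reciprocity law: the symbol of a cycle with modulus has no boundary at the points
of $D$. In \cite[Prop 3.3]{RS18} it is proved for cycles with normal image in $X$, by a \v Cech
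computation of local cohomology and Kato's theorem on norms and unit filtrations
\cite[Prop 2]{Kat83} (see also \cite{Mor12}). The general case needs a pushforward along $\P^N_X\to X$,
and hence a projective bundle formula for the relative sheaves \cite[Thm 2.28]{RS18}.
The later paper \cite{RS21} follows the same strategy. We use the following observation instead.
Let $t$ be an equation of $D$ at a point $x$, and let $y$ be the coordinate on
$\square=\P^1\setminus\{1\}$. In the coordinate
\[s=t/(1-y)\]
the modulus condition for a subvariety of $(X\setminus D)\times\square$ says, near $x$, that its closure
in $X\times\A^1_s$ misses the single point $(x,0)$. This is a smooth point, so the ordinary Gersten
resolution shows that the complex of chains satisfying the modulus condition is exact in degrees $\ge2$
(Lemma \ref{lem:adm}). Reciprocity follows by induction on the codimension of $x$
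(Proposition \ref{prop:rec}). The singularities of the cycle play no role, and Kato's theorem is not needed.
The translation of a modulus condition into a disjointness condition on a blow-up is known,
see \cite[\S1.2]{KM23}. What we add is its combination with the Gersten resolution.

The first step rests on the structure of $\sK^M_{r,X|D}/\sK^M_{r,X|D+E}$ for a component $E$ of $D$.
In \cite[Thm 2.19]{RS18} this is determined by means of a Cartier isomorphism with modulus, the big
de Rham--Witt complex and the computation in \cite[\S4]{BK86}. We write down a basis of this quotient and check
it directly (Proposition \ref{prop:basis}). The basis is modelled on Parshin's basis for the $K$-groups
of a higher local field, and the functionals which detect it are a variant of the explicit
Artin--Schreier--Witt pairing, see \cite[7.2]{Fes00}. For complete discrete valuation fields
the structure of the quotient is due to Graham, Bloch and Kato, see \cite{Nak00}.

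Once the cycle map exists, Theorem \ref{thm:intro} follows from one estimate on supports
(Lemma \ref{lem:negligible}), which also compares the two topologies.
Apart from standard sheaf theory and commutative algebra, we quote only the results without modulus
stated in \ref{gersten}, \ref{bloch} and Remark \ref{rmk:smooth}. No statement of \cite{RS18} is used.
Lemmas \ref{lem:snc}, \ref{lem:symbols}, \ref{lem:chain}, \ref{lem:H0} and
Proposition \ref{prop:new} have counterparts there, and our proofs of them follow the same ideas.

\begin{introconvention}
All $k$-schemes are separated and of finite type. The components of an SNCD and their nonempty intersections are
required to be smooth over $k$ and of the expected codimension.
Throughout, $(X,D)$ is as in Theorem \ref{thm:intro}, $U=X\setminus D$, and $p\ge0$ is the characteristic
of $k$. The codimension of a point $x$ is written $c(x)$.
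We let $\sigma\in\{\Zar,\Nis\}$ and write $\e:X_\Nis\to X_\Zar$ for the change of sites.
Stalks of Nisnevich sheaves are taken at all points of all \'etale $X$-schemes.
As in \cite[Cor 3.4, Prop 3.7]{RS18} we take $r\ge1$. (The sheaf $\sK^M_{0,X|D}$ is zero by definition,
even for $D=0$. Part (i) holds for $r=0$ because $\Z(0)_{X|D}$ lies in degrees $\le0$.)
\end{introconvention}

\section{The motivic complex with modulus}
\numberwithin{equation}{defn}

\begin{no}\label{cycles}
We follow \cite[\S2]{BS19}. Let $y_1,\ldots,y_n$ be the coordinates on
$\square^n\subset(\P^1)^n$. Faces are obtained by setting some of them equal to $0$ or $\infty$.
Consider the integral closed subschemes $Z\subset U\times\square^n$ of codimension $r$ which meet all faces
properly and satisfy the \emph{modulus condition}: on the normalization of the closure
$\overline Z\subset X\times(\P^1)^n$, the pullback of $D$ is at most the pullback of $\sum_i\{y_i=1\}$.
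The group $z^r(X|D,n)$ is the free abelian group on these $Z$, modulo the cycles pulled back along a
coordinate projection $\square^n\to\square^{n-1}$. The differential is
$\partial=\sum_i(-1)^i(\partial_i^\infty-\partial_i^0)$, where $\partial_i^0$ and $\partial_i^\infty$
denote intersection with $y_i=0$ and $y_i=\infty$.

Letting $X$ vary over its \'etale schemes, we get a complex $\sZ_\sigma$ of sheaves on $X_\sigma$ with
\[\sZ^i_\sigma=z^r(-|D,r-i).\]
The motivic complex is $\Z(r)_{X|D,\sigma}=z^r(-|D,2r-\bullet)$. We identify its shift by $r$ with
$\sZ_\sigma$, using the sign $(-1)^{rn}$ on $z^r(-|D,n)$. Thus the motivic cohomology in degree $i+r$ is
$H^i(X_\sigma,\sZ_\sigma)$.
\end{no}

\begin{lem}\label{lem:stalk}
If $x$ lies over $D$ and $i\ge c(x)$, then $\sZ^i_{\sigma,x}=0$.
\end{lem}
\begin{proof}
A generator $Z$ of $z^r(X|D,r-i)$ has dimension $d-i$. The closure of its image in $X$ is irreducible
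of codimension $\ge i$ and is not contained in $D$. So it does not contain $x$, and $Z$ restricts to zero
near $x$. The same holds on every \'etale $X$-scheme.
\end{proof}

\section{Milnor $K$-sheaves relative to a divisor}

\subsection{Gersten complexes}

\begin{no}\label{gersten}
For an equidimensional $k$-scheme $Y$, or a localization of one, set
\[C^i(Y,r)=\bigoplus_{z\in Y,\ c(z)=i}K^M_{r-i}(k(z)).\]
The differential $\partial$ is built from norms and tame symbols. We normalize the latter as follows.
Let $z'$ have codimension one in $\overline{\{z\}}$, and let $u,u_1,\ldots,u_n\in k(z)^\times$ be units at $z'$.
Then for $\alpha\in K^M_*(k(z))$ and $f\in k(z)^\times$
\begin{equation}\label{tame}
\begin{gathered}
\partial_{z'}(\{u\}\alpha)=\{u(z')\}\,\partial_{z'}\alpha,\\
\partial_{z'}\{u_1,\ldots,u_n,f\}=\ord_{z'}(f)\,\{u_1(z'),\ldots,u_n(z')\}.
\end{gathered}
\end{equation}
We use the following facts.
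\begin{enumerate}
\item[(G1)] \'Etale pullback and proper pushforward commute with $\partial$ and with each other
\cite[Prop 4.1, 4.6]{Ros96}. Pushforward is the norm at a point where the extension of residue fields is finite,
and is zero at the other points.
\item[(G2)] The pullback $C(Y,r)\to C(Y\times\A^1,r)$ is a quasi-isomorphism \cite[Prop 8.6]{Ros96}.
\item[(G3)] If $A$ is a local ring of a smooth $k$-scheme, then $C(A,r)$ is exact in positive degrees
\cite[Thm 6.1]{Ros96}, and its $H^0$ is generated by the symbols with entries in $A^\times$
\cite[Prop 10, Thm 13]{Ker10}.
\end{enumerate}
The Milnor $K$-sheaf is defined by $\sK^M_{r,X}(V)=H^0(C(V,r))$ for $V$ \'etale over $X$.
By (G3) it is resolved by $C(-,r)$ in both topologies. The terms of this resolution are sums of direct
images from spectra of fields, so it computes both Zariski and Nisnevich cohomology, with or without supports.
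\end{no}

\begin{lem}\label{lem:snc}
Let $A$ be a local ring of a smooth $k$-scheme and $t\in A$ an equation of a divisor supported on an SNCD.
Then $C(A[\frac1t],r)$ is exact in positive degrees, and its $H^0$ is generated by the symbols with entries
in $A[\frac1t]^\times$.
\end{lem}
\begin{proof}
We may assume that the divisor is reduced. We argue by induction on the number of components, for all $r$
at once, starting from (G3). Write $t=t_1t'$, where $t_1$ defines one component, and put $\bar A=A/t_1$.
Both claims follow from the exact sequence
\[0\to C(\bar A[\tfrac1{t'}],r-1)[-1]\to C(A[\tfrac1{t'}],r)\to C(A[\tfrac1t],r)\to0,\]
because units $\bar b_i$ of $\bar A[\frac1{t'}]$ lift to units $b_i$ of $A[\frac1{t'}]$, and
$\{b_1,\ldots,b_{r-1},t_1\}$ has residue $\{\bar b_1,\ldots,\bar b_{r-1}\}$.
\end{proof}

\subsection{The relative sheaf}

\begin{defn}[{\cite[Def 2.4]{RS18}}]\label{defn:K}
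Let $\jmath:U\to X$ be the inclusion. The Zariski sheaf $\sK^M_{r,X|D}$ is the image of the product map
\[\Ker(\sO_X^\times\to\sO_D^\times)\otimes\jmath_*\sK^M_{r-1,U}\to\jmath_*\sK^M_{r,U}.\]
Doing this on all \'etale $X$-schemes gives a presheaf, whose Nisnevich sheafification is
$\sK^M_{r,X|D,\Nis}$. We abbreviate the two sheaves to $\sK_{X|D}$ and $\sK_{X|D,\Nis}$.
\end{defn}

Let $A$ be $\sO_{X,x}$ or its henselization, according to the topology, and let $t\in A$ be an equation of $D$.
By Lemma \ref{lem:snc} the stalk at $x$ is the subgroup $K(A|t)\subset K^M_r(\Frac A)$ generated by the symbols
\begin{equation}\label{gen}
\{u,b_2,\ldots,b_r\},\qquad u\in A^\times\cap(1+tA),\quad b_i\in A[\tfrac1t]^\times.
\end{equation}
In particular both sheaves restrict to $\sK^M_{r,U}$ on $U$.

\begin{lem}\label{lem:symbols}
Let $(A,\fm)$ be a local domain and $0\ne f\in\fm$.
\begin{enumerate}
\item The group $1+fA$ is generated by $1+fA^\times$.
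\item If $1-g\in A^\times$, then $\{1-f,1-g\}=-\{1+\frac{fg}{1-f},f(1-g)\}$ in $K^M_2(\Frac A)$.
\end{enumerate}
\end{lem}
\begin{proof}
For $a\in\fm$ and $u=1+f(a-1)$ we have $1+fa=u(1+fu^{-1})$. This gives (1).
For (2), expand $\{1-f(1-g),f(1-g)\}=0$ using $1-f(1-g)=(1-f)(1+\frac{fg}{1-f})$.
\end{proof}

\subsection{The graded pieces}

\begin{no}\label{coordinates}
Let $\iota:E\to X$ be a smooth prime divisor such that $D+E$ is supported on an SNCD.
Near a given point of $E$ choose an \'etale map $(t_1,\ldots,t_d)$ to $\A^d_k$ such that $t_1$ defines $E$,
the product $t_1\cdots t_e$ defines $(D+E)_\red$, and $t_{e+1},\ldots,t_d$ are units.
Then $D$ has an equation $t=\prod_{j\le e}t_j^{m_j}$.
In the next two proofs $A$ is a local ring, at a point over $E$, of a scheme \'etale over this neighborhood.
We put $\bar A=A/t_1$ and $\kappa=\Frac\bar A$.
\end{no}

\begin{prop}\label{prop:new}
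Assume $E\not\subset D$. Then $\sK_{X|D+E}\subset\sK_{X|D}$, and restriction of symbols defines a surjection
\[\res:\sK_{X|D}/\sK_{X|D+E}\to\iota_*\sK_{E|D\cap E}.\]
It is bijective at the generic point of $E$, and it induces an isomorphism on $X_\Nis$.
\end{prop}
\begin{proof}
By Lemma \ref{lem:symbols}(1), the group $K(A|tt_1)$ is generated by symbols $\{1-f,b_2,\ldots,b_r\}$ with
$f\in tt_1A^\times$. Multiplying $b_i$ by a power of $f$ does not change such a symbol, so we may take
$b_i\in A[\frac1t]^\times$. This proves the inclusion.
The map $\res(\alpha)=\partial_{t_1}(\alpha\{t_1\})$ reduces the entries of \eqref{gen} modulo $t_1$.
Hence it maps $K(A|t)$ onto $K(\bar A|t)$ and kills $K(A|tt_1)$.

At the generic point of $E$ the element $t$ is a unit and $\bar A=\kappa$. Lifting entries gives a
multilinear map $(\kappa^\times)^r\to K(A|1)/K(A|t_1)$. It respects the Steinberg relation and so
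defines an inverse of $\res$.

Now replace $A$ by its henselization. Since $\bar A$ is ind-\'etale over $k[t_2,\ldots,t_d]$, the
map $A\to\bar A$ has a section $\rho$ as a map of $k[t_2,\ldots,t_d]$-algebras.
It suffices to show that $\alpha-\rho(\res\alpha)\in K(A|tt_1)$ for $\alpha$ as in \eqref{gen}. We have
\[u/\rho(\bar u)\in1+tt_1A,\qquad b_i/\rho(\bar b_i)\in1+t_1A.\]
So by multilinearity and Lemma \ref{lem:symbols}(1) the difference is, modulo $K(A|tt_1)$, a sum of
symbols $\pm\{1-f,1-g,\ldots\}$ with $f\in t_1A^\times$, with $1-g=\rho(\bar u)\in1+tA$, and with the other
entries in $A[\frac1t]^\times$. These lie in $K(A|tt_1)$ by Lemma \ref{lem:symbols}(2).
\end{proof}

\begin{prop}\label{prop:basis}
Assume $E\subset D$, and assume that coordinates as in \ref{coordinates} exist on all of $X$.
Then there are a set $S$ and an isomorphism of sheaves of abelian groups
\[\bigoplus_S\iota_*\sO_E\xrightarrow{\ \simeq\ }\sK_{X|D}/\sK_{X|D+E}.\]
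It is defined compatibly on all \'etale $X$-schemes, and so it holds in both topologies.
\end{prop}
\begin{proof}
Extend $t_1,\ldots,t_d$ to an ordered family $(t_j)_{j\in I}$ by adding a $p$-basis of $k$ if $p>0$, and a
transcendence basis of $k/\Q$ if $p=0$. Set $m_j=0$ for $j\notin\{1,\ldots,e\}$.
The $dt_j$ form a basis of $\Omega^1_{A/\Z}$. For a finite set $J\subset I$ we write $t_J$ for the ordered list $(t_j)_{j\in J}$.

Fix a power $q>m_1$ of $p$ if $p>0$, and put $q=1$ if $p=0$. Let
\[M=\{a\in\N^{(I)}\mid a_1=m_1\text{ and }m_j\le a_j<m_j+q\text{ for }j\ne1\}.\]
Every element of $tA/tt_1A$ is a finite sum $\sum_{a\in M}g_a^qt^a$ with $g_a\in\bar A$.
For $p>0$ this holds because $(t_j)_{j\ne1}$ is a $p$-basis of $\bar A$.
Write $a=q_aa'$, where $q_a$ is the largest power of $p$ dividing all $a_j$, and choose $j(a)\in I$ such that
$a'_{j(a)}$ is invertible in $k$. For $p=0$ we take $q_a=1$ and $j(a)=1$. Put
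\[S=\{(a,J)\mid a\in M,\ J\subset I\setminus\{j(a)\},\ |J|=r-1\}.\]

Let $G=K(A|t)/K(A|tt_1)$. As $m_1\ge1$, the class of $\{1-f,b_2,\ldots,b_r\}$ in $G$ is additive in $f\in tA$
and depends only on $f$ modulo $tt_1A$. In particular $pG=0$, and we have a homomorphism
\begin{equation}\label{basis}
\bigoplus_S\bar A\to G,\qquad(g_{a,J})\mapsto\sum\{1-g_{a,J}^q\,t^a,t_J\}.
\end{equation}
The same formula defines the map of sheaves. We show that \eqref{basis} is bijective.

\emph{1st step: a chain rule.} Let $r\ge2$. Fix $b_3,\ldots,b_r\in A[\frac1t]^\times$, and write $[f,b]$ for the class of
$\{1-f,b,b_3,\ldots,b_r\}$ in $G$. We claim that for $b\in A^\times$ with $db=\sum_jh_j\,dt_j$,
\begin{equation}\label{chainrule}
[f,b]=\sum_j\,[fh_jt_j/b,\,t_j].
\end{equation}
View $H=\Hom_\Z(tA,G)$ as an $A$-module through the source. For $b\in A\cap A[\frac1t]^\times$ define
$\nabla b\in H$ by $f\mapsto[fb,b]$. Clearly $\nabla(bb')=b\nabla b'+b'\nabla b$.
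If $f\in tA^\times$, the Steinberg relation gives $[fb,b]=-[fb,f]$, and the right side is additive in $b\in A$.
A local ring is additively generated by its units. Hence $\nabla$ respects all additive relations among
the elements $b$, and it extends to a derivation $A\to H$. Therefore $\nabla b=\sum_jh_j\nabla t_j$.
Evaluating at $f/b$ gives \eqref{chainrule}.

\emph{2nd step: surjectivity.} By \eqref{chainrule} we have $[f,-1]=0$. Since $\{b,b\}=\{-1,b\}$, a symbol
with two equal entries among $b_2,\ldots,b_r$ vanishes in $G$. Applying \eqref{chainrule} to each unit entry, we
see that $G$ is generated by the symbols $\{1-g^qt^a,t_J\}$ with $g\in A^\times$, $a\in M$ and $|J|=r-1$.
It remains to treat those with $J=J'\sqcup\{j(a)\}$.
For $f=g^{q/q_a}t^{a'}$ we have $1-g^qt^a=(1-f)^{q_a}$. Thus $\{1-g^qt^a,f,t_{J'}\}=0$, that is,
\begin{multline*}
a'_{j(a)}\{1-g^qt^a,t_{j(a)},t_{J'}\}\\
=-\sum_{j\ne j(a)}a'_j\{1-g^qt^a,t_j,t_{J'}\}-\frac q{q_a}\{1-g^qt^a,g,t_{J'}\}.
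\end{multline*}
The sum over $j$ lies in the image of \eqref{basis}. If $p>0$, the last term is zero, because $q_a\le m_1<q$.
If $p=0$, it lies in the image by \eqref{chainrule}, in which the term $j=1$ vanishes.
The left side equals $\{1-(a'_{j(a)}g)^qt^a,t_{j(a)},t_{J'}\}$, and $a'_{j(a)}g$ runs through $A^\times$.
So \eqref{basis} is onto.

\emph{3rd step: injectivity for $p=0$.} Here $M=\{m\}$. The module $\Omega^r_{A/\Z}(\log D)$ is free on the
products of $r$ distinct forms $\dlog t_j$, and the map $\dlog$ sends $K(A|tt_1)$ into $tt_1\Omega^r_{A/\Z}(\log D)$.
Apply $\dlog$ to the sum in \eqref{basis}. The coefficient of $\dlog t_1\wedge\dlog t_J$ is
$-m_1g_{m,J}\,t$ modulo $tt_1$, and this recovers $g_{m,J}\in\bar A$.

\emph{4th step: injectivity for $p>0$.} We do the same after lifting modulo $q$.
By \'etaleness $A\to\kappa$ lifts to an embedding of $k[t_1,\ldots,t_d]$-algebras $A\subset\kappa[[t_1]]$.
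Choose a flat $\Z/q$-algebra $W$ with $W/pW=\kappa^q$, for instance a quotient of a Cohen ring
\cite[Thm 29.1]{Mat86}. For $j\ne1$ choose a lift $w_j\in W$ of $t_j^q$. Put
\[R_0=W[T_j\mid j\ne1]/(T_j^q-w_j),\qquad R=R_0((T_1)).\]
Then $R/pR=\kappa((t_1))$, and every lift of a nonzero element is a unit. The monomials with exponents
$m_j\le a_j<m_j+q$ form a $W$-basis of $R_0$. So each $h\in R$ has a coefficient $h_a\in W$ at $T^a$, for $a\in M$.
Since $q=0$ in $W$, the operators $\Delta_j=T_j\,\partial/\partial T_j$ are well-defined commuting
$W$-linear derivations of $R$, and $(\Delta_jh)_a=a_jh_a$.

Fix $(a,J)\in S$ and put $L=\{j(a)\}\cup J$. The exterior algebra over $R$ on generators $\xi_j$, $j\in L$,
is a differential graded algebra with $dh=\sum_{j\in L}\Delta_j(h)\xi_j$ and $d\xi_j=0$.
We call $h_a$ the \emph{coefficient} of the $r$-form $h\,\xi_{j(a)}\wedge\xi_J$.
The coefficient of an exact form is divisible by $q_a$. For $u_1,\ldots,u_r\in\kappa((t_1))^\times$ choose
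lifts $\tilde u_i\in R^\times$, and let
\[\chi(u_1,\ldots,u_r)\in W/pq_aW\]
be the class of the coefficient of $\dlog\tilde u_1\wedge\cdots\wedge\dlog\tilde u_r$.
Two lifts differ by a factor $1-ph$, and
\[\dlog(1-ph)=-p\cdot d\Big(\sum_{n=1}^{q}\frac{p^{n-1}}{n}h^n\Big),\qquad\text{where }\frac{p^{n-1}}n\in\Z_{(p)}.\]
As the forms $\dlog\tilde u_i$ are closed, $\chi$ does not depend on the lifts. It is multilinear, and lifting
$u,1-u$ to $\tilde u,1-\tilde u$ shows that it factors through $K^M_r(\kappa((t_1)))$.

Each $u_i$ has a lift in $T_1^\Z\cdot R_0[[T_1]]^\times$, and $\dlog$ of such a lift involves no negative powers
of $T_1$. Hence $\chi$ vanishes if $u_1\equiv1$ modulo $t_1^{m_1+1}$, and so it is defined on $G$.
Let $(b,J')\in S$ and $g\in A$, and let $w\in W$ lift $\bar g^q$. Then $1-g^qt^b$ has a lift $\tilde u$ with
\[\dlog\tilde u\equiv-wT^b\sum_{j\in L}b_j\xi_j\mod T_1^{m_1+1}.\]
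Moreover $\dlog T_j$ equals $\xi_j$ for $j\in L$ and is zero otherwise. So $\chi\{1-g^qt^b,t_{J'}\}$ equals $-a_{j(a)}w$ if
$(b,J')=(a,J)$, and is zero in all other cases. By flatness, $a_{j(a)}w\in pq_aW$ forces $w\in pW$, that is, $\bar g=0$.
Thus every component of an element in the kernel of \eqref{basis} is zero.
\end{proof}

\subsection{The Cousin complex}
For a Nisnevich sheaf $\sF$ and a point $x$ of an \'etale $X$-scheme, set
$H^i_x(\sF)=\varinjlim_VH^i_{\overline{\{x\}}\cap V}(V_\Nis,\sF)$, where $V$ runs through the open neighborhoods
of $x$. By excision \cite[1.27]{Nis89} this group does not change on passing to a Nisnevich neighborhood of $x$.

\begin{thm}\label{thm:CM}
We have $H^i_x(\sK_{X|D,\Nis})=0$ for $i\ne c(x)$.
\end{thm}
\begin{proof}
For $D=0$ this follows from \ref{gersten}. We use induction on $d$ and on the sum of the multiplicities
of $D$. To pass from $D$ to $D+E$ it suffices to show that $\sG=\sK_{X|D,\Nis}/\sK_{X|D+E,\Nis}$ satisfies
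$H^i_x(\sG)=0$ for $i\ne c(x)-1$. If $E\not\subset D$, this follows from Proposition \ref{prop:new} and the
theorem for $(E,D\cap E)$. If $E\subset D$, it follows from Proposition \ref{prop:basis}, because $E$ is regular
and a quasi-coherent sheaf has the same cohomology in both topologies.
\end{proof}

\begin{no}\label{cousin}
By Theorem \ref{thm:CM}, the coniveau spectral sequence of $\sK_{X|D,\Nis}$ on an \'etale $X$-scheme $V$ has a
single row. This is the Cousin complex $\sC(V)$, with
\[\sC^i(V)=\bigoplus_{x\in V,\ c(x)=i}H^i_x(\sK_{X|D,\Nis}).\]
It is functorial in $V$ and computes $H^*(V_\Nis,\sK_{X|D,\Nis})$. Hence the associated complex of Nisnevich
sheaves $\sC$ is a resolution of $\sK_{X|D,\Nis}$. Over $U$ it is the Gersten complex, by \ref{gersten}.
So $C^i(U,r)$ is a direct summand of the group $\sC^i(X)$, and the Cousin differential of $\gamma\in C^i(U,r)$ has the form
\[\partial\gamma+\sum_{x\in D,\ c(x)=i+1}\delta_x\gamma,\qquad\delta_x\gamma\in H^{i+1}_x(\sK_{X|D,\Nis}).\]
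Let $x\in D$, $A=\sO_{X,x}$ and $U_x=\Spec A[\frac1t]$, where $t$ is an equation of $D$.
The element $\delta_x\gamma$ depends only on the restriction of $\gamma$ to $U_x$. We need two properties.
\begin{enumerate}
\item[(C1)] If $c(x)=1$, then $\delta_x$ kills $K(A|t)$.
\item[(C2)] Let $\gamma\in C^{c(x)-2}(U_x,r)$. If $\delta_{x'}\gamma=0$ for all generizations $x'\in D$ of $x$
with $c(x')=c(x)-1$, then $\delta_x\partial\gamma=0$.
\end{enumerate}
The first holds because elements of $K(A|t)$ extend to sections near $x$. The second holds because the Cousin
differential has square zero.
\end{no}

\subsection{Comparison of the two topologies}

\begin{defn}
A complex $\sN\in\sD^-(X_\sigma)$ is \emph{negligible} if $\sH^i(\sN)_x=0$ whenever $i\ge c(x)-1$.
\end{defn}

An extension of negligible complexes is negligible.

\begin{lem}\label{lem:negligible}
A morphism with negligible cone induces isomorphisms on $H^i(X_\sigma,-)$ for all $i\ge d$.
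\end{lem}
\begin{proof}
The cohomological dimension of a noetherian scheme is at most its dimension, in both topologies
(\cite[Thm 3.6.5]{Gro57}, \cite[1.32]{Nis89}). A sheaf whose stalks vanish in codimension $<n$ is a filtered
union of subsheaves supported on closed subsets of codimension $\ge n$. So it has no cohomology in degrees
$>d-n$. For the cone $\sN$ this gives $H^a(X_\sigma,\sH^b(\sN))=0$ if $a+b\ge d-1$.
Hence $H^i(X_\sigma,\sN)=0$ for $i\ge d-1$.
\end{proof}

\begin{prop}\label{prop:ZarNis}
The cone $\sN(X,D)$ of $\sK_{X|D}\to R\e_*\sK_{X|D,\Nis}$ is negligible.
\end{prop}
\begin{proof}
We use the same induction as in Theorem \ref{thm:CM}. By \ref{gersten} we have $\sN(X,0)=0$.
If $E\subset D$, then $\sN(X,D+E)\cong\sN(X,D)$ by Proposition \ref{prop:basis}.
If $E\not\subset D$, let $\sL$ be the kernel of $\res$ on $X_\Zar$. By Proposition \ref{prop:new} the complex
$\sN(X,D+E)$ is a successive extension of
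\[\sN(X,D),\qquad\iota_*\sN(E,D\cap E)[-1],\qquad\sL.\]
The first two are negligible by induction, since $E$ has codimension one.
The third is negligible because its stalks vanish in codimension $\le1$.
\end{proof}

\section{The cycle map and the comparison theorem}

\subsection{The cycle map without modulus}

\begin{no}\label{psi}
Let $\pi:U\times(\P^1)^n\to U$ be the projection. For $Z$ as in \ref{cycles}, with generic point $z$, we place the
symbol $\langle Z\rangle=\{y_n(z),\ldots,y_1(z)\}$ at the point $z$. This is an element of $C^r(U\times(\P^1)^n,r+n)$. Set
\[\psi(Z)=\pi_*\langle Z\rangle\in C^{r-n}(U,r).\]
This vanishes unless $k(z)$ is finite over $k(\pi(z))$. In particular $\psi$ is defined on $z^r(X|D,n)$.
By (G1) it commutes with \'etale pullback.
\end{no}

\begin{lem}\label{lem:chain}
We have $\partial\psi(Z)=\psi(\partial Z)$ in $C(U,r)$.
\end{lem}
\begin{proof}
Let $z'$ be a point of codimension one in the closure of $Z$ in $U\times(\P^1)^n$. If some $y_i(z')$ equals $1$, or if
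all $y_i$ are units at $z'$, then $\partial_{z'}\langle Z\rangle=0$ by \eqref{tame}. Otherwise $z'\in Z$, and exactly one
$y_i$ fails to be a unit at $z'$, because $Z$ meets the faces properly. Then
\[\partial_{z'}\langle Z\rangle=(-1)^{i-1}\ord_{z'}(y_i)\,\{y_n(z'),\ldots,\widehat{y_i(z')},\ldots,y_1(z')\}.\]
The divisor of $y_i$ on $Z$ is $\partial_i^0Z-\partial_i^\infty Z$. Now apply $\pi_*$ and (G1).
\end{proof}

\begin{no}\label{bloch}
Let $A$ be a local ring of a smooth $k$-scheme and $F=\Frac A$. By Bloch's Gersten resolution
(\cite[Thm 10.1]{Blo86}, \cite{Blo94}), the map $\CH^r(A,n)\to\CH^r(F,n)$ is injective.
The target is zero for $n<r$ for dimension reasons. For $n=r$ it is mapped isomorphically onto $K^M_r(F)$
by $\psi$, by the theorem of Nesterenko--Suslin and Totaro (\cite{NS89}, \cite{Tot92}).
\end{no}

\begin{lem}\label{lem:H0}
\begin{enumerate}
\item At every point, the image of $\sH^0(\sZ_\sigma)$ under $\psi$ contains the stalk $K(A|t)$.
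\item On $U$ we have $\sH^i(\sZ_\sigma)=0$ for $i>0$, and $\psi:\sH^0(\sZ_\sigma)\to\sK^M_{r,U}$ is an isomorphism.
\end{enumerate}
\end{lem}
\begin{proof}
The Nisnevich case follows from the Zariski case by passing to the limit.
Take a symbol \eqref{gen} in which no entry equals $1$. Shrink $X$ so that $u\in1+t\sO(X)$ and all entries are units on $U$.
Let $Z\subset U\times\square^r$ be defined by $(y_r,\ldots,y_1)=(u,b_2,\ldots,b_r)$. It meets no proper face.
It satisfies the modulus condition, since $1-y_r=1-u$ is divisible by $t$ on $\overline Z$.
So $Z$ is a cocycle, and $\psi(Z)$ is the given symbol. This proves (1).
Part (2) follows from (1), Lemma \ref{lem:chain} and \ref{bloch}.
\end{proof}

\subsection{A reciprocity law}

\begin{no}\label{admissible}
Fix $x\in D$. Let $(A,\fm)=\sO_{X,x}$, $t$ and $U_x$ be as in \ref{cousin}. The coordinate $s=t/(1-y)$ gives
\[U_x\times\square=\Spec A[s][\tfrac1t],\]
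and the faces $y=\infty$ and $y=0$ become $s=0$ and $s=t$. Let $B=A[s]_{(\fm,s)}$ be the local ring of
$X\times\A^1$ at $(x,0)$. We call a point $z\in U_x\times\square$ \emph{admissible} if it does not lie in
$\Spec B[\frac1t]$. This means that some polynomial in $A[s]$ with constant term $1$ vanishes at $z$, or equivalently that
\begin{equation}\label{integral}
s(z)\ne0\quad\text{and}\quad 1/s(z)=(1-y(z))/t\ \text{ is integral over }A.
\end{equation}
A specialization of an admissible point is admissible. An admissible point lies on neither face, since $s$ and
$s-t$ generate ideals of $A[s]$ whose only maximal overideal is $(\fm,s)$.
The admissible points span a subcomplex $C_\adm$, and there is an exact sequence
\begin{equation}\label{adm-seq}
0\to C_\adm\to C(U_x\times\square,r)\to C(B[\tfrac1t],r)\to0.
\end{equation}
Multiplication by $\{y\}$, followed by pushforward along $\pi:U_x\times\P^1\to U_x$, defines
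\[\theta:C^i_\adm\to C^{i-1}(U_x,r),\qquad\theta(\gamma)=\pi_*(\{y\}\gamma).\]
The function $y$ is a unit on the closure in $U_x\times\P^1$ of an admissible point, and it equals $1$ outside
$U_x\times\square$. Therefore \eqref{tame} and (G1) give $\partial\theta=\theta\partial$.
\end{no}

\begin{lem}\label{lem:adm}
The complex $C_\adm$ is exact in degrees $\ge2$. Every cocycle in $C^1_\adm$ has the form $\partial\alpha$,
where $\alpha$ is a sum of symbols with entries in $B[\frac1t]^\times$.
\end{lem}
\begin{proof}
The middle term of \eqref{adm-seq} is exact in positive degrees, by (G2) and Lemma \ref{lem:snc} for $A$.
So $H^{i-1}(C(B[\frac1t],r))\to H^i(C_\adm)$ is onto for $i\ge1$. Apply Lemma \ref{lem:snc} to $B$.
\end{proof}

\begin{prop}\label{prop:rec}
\begin{enumerate}
\item If $\gamma\in C^1_\adm$ is a cocycle, then $\theta(\gamma)\in K(A|t)$.
\item If $\gamma\in C^{c(x)}_\adm$, then $\delta_x\theta(\gamma)=0$.
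\end{enumerate}
\end{prop}
\begin{proof}
(1) Write $\gamma=\partial\alpha$ as in Lemma \ref{lem:adm}. We denote the two substitutions
$B[\frac1t]\to A[\frac1t]$ given by $s=0$ and $s=t$ by $b\mapsto b(0)$ and $b\mapsto b(t)$.
By (G1) we have $\pi_*\partial(\{y\}\alpha)=0$. By \eqref{tame} this reads
\[\theta(\gamma)=\pm\big(\alpha(t)-\alpha(0)\big).\]
Every $b\in B[\frac1t]^\times$ is the product of a unit of $B$ and a unit of $A[\frac1t]$.
Hence $b(t)/b(0)\in1+tA$. By multilinearity $\alpha(t)-\alpha(0)\in K(A|t)$.

(2) We use induction on $c=c(x)$. As $U_x\times\square$ has dimension $c$, the chain $\gamma$ is a cocycle.
For $c=1$ apply (1) and (C1). For $c\ge2$ write $\gamma=\partial\gamma'$ with $\gamma'\in C^{c-1}_\adm$, by
Lemma \ref{lem:adm}. Let $x'\in D$ be a generization of $x$ of codimension $c-1$. By \eqref{integral} the
restriction of $\gamma'$ to $U_{x'}\times\square$ is admissible at $x'$. So $\delta_{x'}\theta(\gamma')=0$ by induction.
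Now (C2) gives $\delta_x\theta(\gamma)=\delta_x\partial\theta(\gamma')=0$.
\end{proof}

\subsection{The cycle map with modulus}

\begin{prop}\label{prop:cyclemap}
The maps $z^r(X|D,r-i)\xrightarrow{\psi}C^i(U,r)\subset\sC^i(X)$ form a morphism of complexes.
\end{prop}
\begin{proof}
Let $Z$ be a generator of $z^r(X|D,n)$ with generic point $z$, and put $w=\pi(z)$.
By Lemma \ref{lem:chain} we have to show that $\delta_x\psi(Z)=0$ for all $x\in D$ with $c(x)=r-n+1$.
We may assume that $k(z)/k(w)$ is finite, so that $c(w)=r-n$, and that $x\in\overline{\{w\}}$.

The integral closure $O$ of $A=\sO_{X,x}$ in $k(z)$ is finite over $A$ and has dimension one.
Over the henselization of $A$ it splits into a product of discrete valuation rings, and this splitting is
defined over a Nisnevich neighborhood of $x$. Both $\psi$ and $\delta_x$ commute with pullback to this neighborhood,
and the target of $\delta_x$ does not change. Treating the components of the pullback of $Z$ one at a time, we
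may therefore assume that $O$ is a discrete valuation ring. Let $v$ be its valuation.

The point $z$ extends to a map from $\Spec O$ to the normalization of $\overline Z$. So the modulus condition gives
\[0<v(t)\le\sum_{i=1}^n\max\{0,v(1-y_i(z))\}.\]
Lemma \ref{lem:symbols}(2) replaces two entries $1-f$, $1-g$ with $v(f),v(g)>0$ by two entries, one of which is $1-h$
with $v(h)=v(f)+v(g)$. Using it repeatedly we obtain
\[\langle Z\rangle=\{u\}\beta,\qquad1\ne u\in1+tO,\quad\beta\in K^M_{n-1}(k(z)).\]
Let $z'$ be the image of the map $\Spec k(z)\to U_x\times\square$ given by $w$ and $y=u$.
It has codimension $c(x)$, and it is admissible by \eqref{integral}. Place $\gamma=\Nm_{k(z)/k(z')}\beta$ at $z'$.
The projection formula gives $\psi(Z)=\theta(\gamma)$, and Proposition \ref{prop:rec}(2) applies.
\end{proof}

\begin{no}\label{cyclemap}
Proposition \ref{prop:cyclemap}, applied to all \'etale $X$-schemes, gives
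\[\tau_{\ge0}\sZ_\Nis\xrightarrow{\ \psi\ }\sC\xleftarrow{\ \simeq\ }\sK_{X|D,\Nis}.\]
Its shift by $-r$ is the \emph{cycle map} $\phi^r_{X|D,\Nis}$ of \eqref{intro-phi}. With the signs of \ref{cycles} it is
given by the same formula, with values in the same complex, as the map of \cite[\S3.2]{RS18}. So the two maps coincide.
The inclusion $\sK_{X|D,\Nis}\subset\sK^M_{r,X}$ induces a map from $\sC$ to the Gersten complex of $X$ which
is the identity at the points of $U$. Hence the cycle map is compatible with the one for $D=0$, already on the
level of complexes. By adjunction we also get a morphism
$\tau_{\ge0}\sZ_\Zar\to R\e_*\sK_{X|D,\Nis}$.
\end{no}

\begin{thm}\label{thm:main}
For $i\ge d$ the three maps
\[H^i(X_\Zar,\sZ_\Zar)\to H^i(X_\Nis,\sZ_\Nis)\to H^i(X_\Nis,\sK_{X|D,\Nis})\leftarrow H^i(X_\Zar,\sK_{X|D})\]
are isomorphisms. Here the middle one is induced by the cycle map. For $i>d$ all four groups vanish.
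\end{thm}

This is Theorem \ref{thm:intro}, with $\phi^{d,r}_{X|D}$ the unique map which makes the square commute.

\begin{proof}
The map on the right is bijective by Proposition \ref{prop:ZarNis} and Lemma \ref{lem:negligible}, and its source
vanishes for $i>d$. Put $\sF_\Nis=\sK_{X|D,\Nis}$ and $\sF_\Zar=R\e_*\sK_{X|D,\Nis}$.
By Lemma \ref{lem:negligible} it suffices to show, for both $\sigma$, that the cone $\sN$ of
$\sZ_\sigma\to\sF_\sigma$ is negligible.

On $U$ we have $\sH^i(\sN)=0$ for all $i\ge-1$, by Lemma \ref{lem:H0}(2).
Let $x$ lie over $D$ and let $i\ge c(x)-1$. Then $\sZ^{i+1}_{\sigma,x}=0$ by Lemma \ref{lem:stalk}.
So $\sH^i(\sN)_x$ is the cokernel of
\[\sH^i(\sZ_\sigma)_x\to\sH^i(\sF_\sigma)_x.\]
The target is zero if $i>0$, and it is generated by the symbols \eqref{gen} if $i=0$.
This is clear for $\sigma=\Nis$, and for $\sigma=\Zar$ it follows from Proposition \ref{prop:ZarNis}.
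By Lemma \ref{lem:H0}(1) the cokernel is zero.
\end{proof}

\begin{rmk}\label{rmk:smooth}
If $D_\red$ is smooth, then $\sN(X,D)=0$. So in this case $\phi^{d,r}_{X|D}$ is induced by a morphism
$\tau_{\ge r}\Z(r)_{X|D}\to\sK^M_{r,X|D}[-r]$ in $\sD^b(X_\Zar)$, as in \cite{RS18}.
By the proof of Proposition \ref{prop:ZarNis} it suffices to show the following: if $t$ is an equation of a
smooth divisor through $x$ and $A=\sO_{X,x}$, then every $\alpha\in K(A|1)$ with $\res\alpha=0$ lies in $K(A|t)$.

If $k$ is infinite, then $K(\bar A|1)$ is the quotient of $(\bar A^\times)^{\otimes r}$ by the Steinberg
relations \cite{Ker09}. Lifting entries then inverts $\res$, as in Proposition \ref{prop:new}.
Let $k$ be finite. For almost all primes $\ell$, the ring $A$ stays local over the $\Z_\ell$-extension of $k$.
By the infinite case $\alpha$ lies in $K(A'|t)$, where $A'=A\otimes_kk'$ for some $k'/k$ of $\ell$-power degree.
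Consider a generator $\{u\}\beta$ of $K(A'|t)$ as in \eqref{gen}, with $u\ne1$. The direct image of $\beta$ under the
finite map $\Spec A'[\frac1t]\to U_x\times\P^1$ given by $y=u$ restricts to a cocycle $\gamma\in C^1_\adm$, and
$\theta(\gamma)$ is the norm of $\{u\}\beta$. By Proposition \ref{prop:rec}(1) the norm thus maps $K(A'|t)$ into $K(A|t)$.
Hence $[k':k]\,\alpha\in K(A|t)$. Using two different primes $\ell$ we get $\alpha\in K(A|t)$.
\end{rmk}

\begin{thebibliography}{Mor12}

\bibitem[BE03]{BE03}
S.~Bloch and H.~Esnault, \emph{An additive version of higher Chow groups},
Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 463--477.

\bibitem[BK86]{BK86}
S.~Bloch and K.~Kato, \emph{$p$-adic \'etale cohomology},
Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{63} (1986), 107--152.

\bibitem[Blo86]{Blo86}
S.~Bloch, \emph{Algebraic cycles and higher $K$-theory}, Adv. Math. \textbf{61} (1986), 267--304.

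\bibitem[Blo94]{Blo94}
S.~Bloch, \emph{The moving lemma for higher Chow groups}, J. Algebraic Geom. \textbf{3} (1994), 537--568.

\bibitem[BS19]{BS19}
F.~Binda and S.~Saito, \emph{Relative cycles with moduli and regulator maps},
J. Inst. Math. Jussieu \textbf{18} (2019), 1233--1293.

\bibitem[Fes00]{Fes00}
I.~Fesenko, \emph{Parshin's higher local class field theory in characteristic $p$},
Invitation to higher local fields, Geom. Topol. Monogr. \textbf{3} (2000), 75--79.

\bibitem[Gro57]{Gro57}
A.~Grothendieck, \emph{Sur quelques points d'alg\`ebre homologique},
Tohoku Math. J. (2) \textbf{9} (1957), 119--221.

\bibitem[Kat83]{Kat83}
K.~Kato, \emph{Residue homomorphisms in Milnor $K$-theory},
Galois groups and their representations, Adv. Stud. Pure Math. \textbf{2} (1983), 153--172.

\bibitem[Ker09]{Ker09}
M.~Kerz, \emph{The Gersten conjecture for Milnor $K$-theory}, Invent. Math. \textbf{175} (2009), 1--33.

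\bibitem[Ker10]{Ker10}
M.~Kerz, \emph{Milnor $K$-theory of local rings with finite residue fields},
J. Algebraic Geom. \textbf{19} (2010), 173--191.

\bibitem[KM23]{KM23}
B.~Kahn and H.~Miyazaki, \emph{Modulus triples}, arXiv:2303.02453.

\bibitem[Mat86]{Mat86}
H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem[Mor12]{Mor12}
M.~Morrow, \emph{Continuity of the norm map on Milnor $K$-theory}, J. K-Theory \textbf{9} (2012), 565--577.

\bibitem[Nak00]{Nak00}
J.~Nakamura, \emph{On the structure of the Milnor $K$-groups of complete discrete valuation fields},
Invitation to higher local fields, Geom. Topol. Monogr. \textbf{3} (2000), 123--135.

\bibitem[Nis89]{Nis89}
Ye.~A. Nisnevich, \emph{The completely decomposed topology on schemes and associated descent spectral
sequences in algebraic $K$-theory}, Algebraic $K$-theory: connections with geometry and topology,
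Kluwer, 1989, 241--342.

\bibitem[NS89]{NS89}
Yu.~P. Nesterenko and A.~A. Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's
$K$-theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989), 121--146.

\bibitem[Par09]{Par09}
J.~Park, \emph{Regulators on additive higher Chow groups}, Amer. J. Math. \textbf{131} (2009), 257--276.

\bibitem[Ros96]{Ros96}
M.~Rost, \emph{Chow groups with coefficients}, Doc. Math. \textbf{1} (1996), 319--393.

\bibitem[RS18]{RS18}
K.~R\"ulling and S.~Saito, \emph{Higher Chow groups with modulus and relative Milnor $K$-theory},
Trans. Amer. Math. Soc. \textbf{370} (2018), 987--1043, arXiv:1504.02669.

\bibitem[RS21]{RS21}
K.~R\"ulling and S.~Saito, \emph{Cycle class maps for Chow groups of zero-cycles with modulus}, arXiv:2111.00214.

\bibitem[R\"ul07]{Rul07}
K.~R\"ulling, \emph{The generalized de Rham--Witt complex over a field is a complex of zero-cycles},
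J. Algebraic Geom. \textbf{16} (2007), 109--169.

\bibitem[Tot92]{Tot92}
B.~Totaro, \emph{Milnor $K$-theory is the simplest part of algebraic $K$-theory},
$K$-Theory \textbf{6} (1992), 177--189.

\end{thebibliography}

\end{document}
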